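\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Surface critical behavior of Ising antiferromagnets:\\
exact results for rational and irrational surface orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface critical behavior of Ising antiferromagnets and binary alloys
is believed to be ordinary if the surface preserves the two-sublattice
symmetry and normal (extraordinary) if it does not. This rule is examined
exactly for the square lattice with a uniform field on an edge of arbitrary
slope. For every rational slope the universal correlation-length amplitudes
are derived, and the rule holds for all but at most finitely many values of
the field. For irrational slopes, all of which break the symmetry, it fails.
Almost every such edge is not normal, and for a dense set of slopes the
amplitude does not exist. The same is true of a decorated antiferromagnet in
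a bulk field. For the principal symmetry-breaking surfaces of the square and
bcc lattices, the normal profile is established in an explicit range of
nonzero bulk fields.
\end{abstract}

\maketitle

The critical behavior of a semi-infinite system is not fixed by its bulk
universality class alone \cite{reviews}. A free surface of an Ising system
with unenhanced couplings has ``ordinary'' critical behavior. A surface field
conjugate to the order parameter changes this to ``normal'' behavior, which
shares its universal properties with the extraordinary transition. In $d=2$
the classes can be told apart by the correlation length $\xi$ along a
critical strip of width $W$. According to conformal invariance \cite{Cardy},
\begin{equation}\label{amp}
{\cal A}=\lim_{W\to\infty}\pi\xi/W=2,\quad \tfrac12,\quad 1
\end{equation}
for two ordinary edges and for two normal edges with parallel and
antiparallel order, respectively.

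In a binary alloy or an antiferromagnet the surface itself can induce order,
as noticed by Schmid \cite{Schmid}. Drewitz, Leidl, Burkhardt, and Diehl
\cite{DLBD} concluded from symmetry arguments, numerical transfer-matrix
calculations, and mean-field theory that a surface is ordinary if it
preserves the symmetry of the two sublattices and normal if it breaks it.
Leidl and Diehl \cite{LD} worked out the mean-field theory of the bcc (100)
and (110) surfaces and pointed out that the induced field may vanish at
exceptional parameter values. Abraham and Upton \cite{AU} confirmed the rule
exactly for two edge orientations of the square lattice, with a field on the
edge spins only (see also Ref.~\cite{HH}). All of this work concerns the
principal lattice planes. In a nonzero bulk field rigorous results near
criticality are scarce even for the bulk \cite{JL}.

In this Letter edges of arbitrary slope are considered. The main result is
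that the universality class depends on {\it the arithmetic of the slope and
not on symmetry alone}. The rule of Ref.~\cite{DLBD} is proved for rational
slopes, up to finitely many field values for each slope, but it is false for
almost every slope. We also prove a comparison that establishes the normal
profile in a nonzero bulk field, in $d=2$ and $d=3$.

As in Ref.~\cite{DLBD}, the Boltzmann factor is $e^{-{\cal H}}$, with
\begin{equation}\label{Ham}
{\cal H}=K\sum_{\langle xy\rangle}s_xs_y-H\sum_x s_x
-h\sum_x(\zeta-\zeta_x)s_x .
\end{equation}
Here $K>0$, $\zeta$ is the bulk coordination number, and $\zeta_x$ is that of
site $x$. Thus $h$ is the excess surface field per missing bond. The local
order parameter $\sigma_x$ equals $s_x$ on one sublattice and $-s_x$ on the
other.

Until further notice the lattice is square, $H=0$, $h\ne0$, and $K=K_c$,
i.e., $\sinh2K=1$. Let $t(x)=\alpha x_1+x_2$. The half plane is $t(x)\ge0$,
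and the strip $0\le t(x)<w$ has width $W=w/\sqrt{1+\alpha^2}$. The slopes
$\alpha=0$ and $1$ are the (11) and (10) surfaces of Ref.~\cite{DLBD}. Every
other orientation is equivalent to one with $0<\alpha<1$, which we assume.

If $\alpha=p/q$ in lowest terms, the sites lie in layers $n=px_1+qx_2$. We
keep the layers $0,\dots,N-1$, so that $W=N/\ell$ with
$\ell=\sqrt{p^2+q^2}$. The period $(q,-p)$ of the strip exchanges the
sublattices if $p+q$ is odd. If $p$ and $q$ are both odd, then
$\sigma_x=(-1)^ns_x$, and the symmetry is broken. For irrational $\alpha$ it
is broken too, since no lattice symmetry other than the identity preserves
the half plane.

To measure the order in the half plane we use
\begin{equation}
\Phi_L=L^{-15/8}\sum_xf(x/L)\,\sigma_x ,
\end{equation}
where $f\ge0$ is a Lipschitz function with compact support in the open half
plane. The normal profile $t^{-1/8}$ gives $\langle\Phi_L\rangle$ a nonzero
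limit as $L\to\infty$. We prove the following statements.

(I) {\it Let $\alpha=p/q$. If $p+q$ is odd, then ${\cal A}=2$. If $p$ and $q$
are odd, then ${\cal A}=\frac12$ for odd $N$ and ${\cal A}=1$ for even $N$,
unless the function $g(h)$ in Eq.~(\ref{g}) vanishes, in which case
${\cal A}=2$. This function has no zeros with $|h|\ge0.1$ and fewer than
$(p+q)/2$ positive zeros.}

(II) {\it Let $\alpha$ be irrational, and suppose that}
\begin{equation}\label{dio}
q^3\,|\alpha-p/q|\to\infty\qquad(p,q\ \text{odd},\ q\to\infty).
\end{equation}
{\it Then $\langle\Phi_L\rangle\to0$ for every $h$, and
$\langle\Phi_L^2\rangle$ exceeds its value for the ordinary edge $h=0$ by at
most $o(1)$.}

(III) {\it Let $|h|\ge0.1$. For $\alpha$ in a dense $G_\delta$ set, all three
numbers in Eq.~(\ref{amp}) are accumulation points of $\pi\xi/W$ as
$W\to\infty$.}

Condition (\ref{dio}) holds for almost every $\alpha$, by the Borel-Cantelli
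lemma, and for every irrational algebraic $\alpha$, by Roth's theorem
\cite{Roth}. The results for $H\ne0$ are stated and proved at the end.

In terms of the $\sigma_x$ the model is a ferromagnet in fields of both
signs. We denote connected correlations by $\langle F;F'\rangle$, zero-field
averages by $\langle\cdot\rangle_0$, and positive constants by $c,C$. Three
known facts are used repeatedly.

(a) Increasing functions $F,F'$ of the $\sigma_x$ have
$\langle F;F'\rangle\ge0$, and their conditional averages increase with the
conditioning spins \cite{FKG}. Conditioning on one spin gives
\begin{equation}\label{super}
\langle F;F'\rangle\ge\langle F;\sigma_x\rangle\langle\sigma_x;F'\rangle .
\end{equation}
Hence $\langle F;F'\rangle>0$ on a connected lattice if both functions are
local and nonconstant. Any local function becomes increasing when a large
multiple of the sum of its spins is added. Therefore all local connected
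correlations are bounded by multiples of sums of
$\langle\sigma_x;\sigma_y\rangle$ over their supports \cite{Leb}.

(b) For a ferromagnet in arbitrary fields, Ding, Song, and Sun \cite{DSS}
proved
\begin{equation}\label{dss}
\langle\sigma_x;\sigma_y\rangle\le\langle\sigma_x\sigma_y\rangle_0,\qquad
\langle\sigma_x\rangle^+-\langle\sigma_x\rangle^-\le
2\langle\sigma_x\rangle_0^+,
\end{equation}
where $\pm$ means that a given set of spins is frozen to $\pm1$.

(c) In the zero-field random-cluster representation at $K_c$, rectangles of
bounded aspect ratio are crossed with probability bounded away from 0 and 1,
for all boundary conditions \cite{DHN}. Thus
$\langle\sigma_x\sigma_y\rangle_0\le Ce^{-c|x-y|/W}$ in a strip. By (a) and
(b), the transfer-matrix correlation length satisfies
\begin{equation}\label{xibound}
\xi\le CW\quad\text{for all }h.
\end{equation}

We begin the proof of (I) by reducing the spectrum of the strip to the zeros
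of a polynomial. Close the strip into a ring of $M$ periods. Let $Z_\pm$ be
the partition function with field $h$ on the lower edge and $\pm h$ on the
upper edge. The fields are equivalent to bonds to exterior spins frozen at
$s=1$ below and $s=\pm1$ above. Every bond then has a weight $e^{Jss'}$, with
$J=-K$ or $J=h$. We build the lattice layer by layer, as in the screw
construction of Kramers and Wannier \cite{KW}, keeping track of the uppermost
spin in each of the $qM$ columns. Step $n$ joins layer $n$ first to layer
$n-q$ by vertical bonds and then to layer $n-p$ by horizontal bonds.

Introduce fermions in the usual way \cite{SML}, with $c_j^\dagger$ creating a
domain wall $s_{j-1}\ne s_j$ between two columns. Horizontal and vertical
bonds act as $\exp[J(1-2c_j^\dagger c_j)]$ and
$e^J+e^{-J}(c_j^\dagger-c_j)(c_{j+1}^\dagger+c_{j+1})$, respectively. The
vacuum expectation value of the product of these operators is $Z_++Z_-$ for
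antiperiodic fermions and $Z_+-Z_-$ for periodic fermions.

After a Fourier transformation over the $M$ periods, the expectation value
factorizes over pairs of momenta $\pm k$. For one pair put
$\bar c_j=c_j^\dagger(-k)$ and $a_j,b_j=[c_j(k)\mp\bar c_j]/\sqrt2$, with
$1\le j\le q$ and $b_{q+1}=e^{ik}b_1$. Both operators conserve the number of
$a$ and $b$ particles together. On one-particle amplitudes they act as
\begin{align}
\binom{a_j}{b_j}&\to
\begin{pmatrix}\cosh2J&-\sinh2J\\-\sinh2J&\cosh2J\end{pmatrix}
\binom{a_j}{b_j},\nonumber\\
\binom{a_j}{b_{j+1}}&\to\frac1{\sinh2J}
\begin{pmatrix}\cosh2J&1\\1&\cosh2J\end{pmatrix}
\binom{a_j}{b_{j+1}},\label{boost}
\end{align}
and the vertical bond carries a scalar factor $2\sinh2J$. These formulas
extend from $J>0$ to $J<0$ by analyticity.

Let $V(k)$ be the ordered product of the $2q\times2q$ matrices (\ref{boost}).
In the vacuum all $c$ modes are empty and all $\bar c$ modes are filled. The
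contribution $P_N(k)$ of the pair is therefore the determinant of the
$\bar c\bar c$ block of $V$ times the scalar factors. It is a real Laurent
polynomial in $e^{ik}$, and it is even in $k$ by its definition.

The unpaired momenta $0$ and $\pi$ contribute the factors found for a ring of
one period,
\begin{equation}\label{Q}
Q_0=(Z_+-Z_-)_{M=1},\qquad Q_\pi=(Z_++Z_-)_{M=1}.
\end{equation}
At these momenta the substitution $c(\pm k)=(c'\pm ic'')/\sqrt2$ splits the
pair problem into two identical copies. Hence $P_N(0)=Q_0^2$ and
$P_N(\pi)=Q_\pi^2$.

Write $P_N=B\prod_j(1-\rho_je^{ik})(1-\rho_je^{-ik})$, where
$|\rho_j|=e^{-\ell\varepsilon_j}$ and
$0\le\varepsilon_1\le\varepsilon_2\le\cdots$. Multiplying over the momenta
gives, for even $M$,
\begin{align}
Z_++Z_-&=B^{M/2}\prod_j(1+\rho_j^M),\nonumber\\
Z_+-Z_-&=\pm B^{M/2}\prod_j(1-\rho_j^M).\label{prod}
\end{align}
The sign comes from $Q_0Q_\pi$ and is independent of $M$. Thus the nonzero
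eigenvalues of the transfer matrix along the strip correspond to the even
(upper sign) or odd (lower sign) subsets of the $\rho_j$, and
\begin{equation}\label{gap}
\xi^{-1}=\varepsilon_2\pm\varepsilon_1 .
\end{equation}
If $P_N$ has no real zero, it is positive on the real axis, and the sign is
that of $Q_0$.

Next we determine $P_N$ for large $N$. Distribute the phase $e^{ik}$ evenly
over the $q$ columns, and relabel the columns cyclically after each step.
Then $V=V_{\rm top}U^{N-q}V_{\rm bot}$, where the three matrices are analytic
in $k$ and independent of $N$. A solution of the bulk equations (\ref{boost})
proportional to $X^{x_1}Y^{x_2}$, with $X=\omega^pe^{ik/q}$ and $Y=\omega^q$,
gives an eigenvector of $U$ with eigenvalue $\omega$. Such a solution exists
if $Y$ is an eigenvalue of
\begin{equation}\label{row}
\begin{pmatrix}\sqrt2&1\\1&\sqrt2\end{pmatrix}
\begin{pmatrix}-\sqrt2&-X\\-X^{-1}&-\sqrt2\end{pmatrix},
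\end{equation}
that is, if
\begin{equation}\label{curve}
4+X+X^{-1}+Y+Y^{-1}=0 .
\end{equation}
This equation has $2q$ roots $\omega$, which are distinct for large
$|e^{ik}|$. It is therefore the characteristic equation of $U$.

For real $k$ the roots are symmetric under $\omega\to1/\omega^*$, and
$|\omega|=1$ requires $X=Y=-1$. This happens only at $k=k_0$, where $k_0=0$
if $p,q$ are odd and $k_0=\pi$ otherwise. For $k\ne k_0$ there are thus $q$
growing and $q$ decaying modes. Near $k_0$ put $X=-e^{ik_1}$, $Y=-e^{ik_2}$,
and $\kappa=k-k_0=qk_1-pk_2$. Equation (\ref{curve}) becomes
$\sin(k_1/2)=\pm i\sin(k_2/2)$. Since $p,q$ are coprime, exactly two roots
$\omega_\pm$ approach the unit circle. They are analytic, and
\begin{equation}\label{slow}
\ln(\omega_+/\omega_-)=2\kappa/\ell^2+O(\kappa^2).
\end{equation}
At $X=-1$ the matrix (\ref{row}) is minus the identity, so the double root
has two eigenvectors. Since it splits at first order, the growing and
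decaying subspaces continue analytically from $\kappa>0$ through $\kappa=0$
and remain complementary.

The determinant in $P_N$ is a matrix element of the $q$th exterior power of
$V$. Let $\lambda(k)$ be the product of the growing roots times the scalar
factor per step, which has modulus 2. In a complex neighborhood of any real
$k$ with $k_0<k<k_0+2\pi$,
\begin{equation}\label{away}
P_N=\lambda^N\,[A(k)+O(e^{-cN})],
\end{equation}
with $A$ analytic. Near $k_0$ both $\omega_+$ and $\omega_-$ contribute, and
\begin{equation}\label{near}
\frac{P_N}{\lambda^N}=A(k_0+\kappa)
+A(k_0-\kappa)\Big(\frac{\omega_-}{\omega_+}\Big)^{N}+O(e^{-cN}).
\end{equation}
The second coefficient follows by comparing terms of equal growth rate at
real $\pm\kappa$, since $P_N$ and the set of moduli of the roots are even in
$\kappa$.

Jensen's formula gives
\begin{equation}\label{jensen}
\ln|\lambda|=\int_0^{2\pi}\!\frac{d\theta}{2\pi}
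\ln\Big[8+4\cos q\theta+4\cos\Big(p\theta+\frac kq\Big)\Big].
\end{equation}
Half the average of this expression over $k$ is Onsager's value of $\ln Z$
per site \cite{Ons}. It follows that $A$ does not vanish identically.
Otherwise Eqs.~(\ref{away}) and (\ref{near}) would yield a smaller value.

Every real zero of $A$ has even order. Indeed, up to a nonvanishing factor
$A=A_{\rm bot}A_{\rm top}$. Here $A_{\rm bot}$ is the determinant formed from
the $q$ solutions obeying the lower boundary condition $a_j=-b_j$ and the $q$
decaying modes. Likewise $A_{\rm top}$ is formed from the solutions obeying
the upper condition $a_j=b_j$ and the growing modes. Now invert the lattice
and substitute $(a,b)\to(b,-a)$. This preserves Eqs.~(\ref{boost}), because
the matrices are symmetric with unit determinant. It exchanges the two
boundary conditions, exchanges growth and decay, and reverses $k$. Complex
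conjugation restores $k$. Hence $|A_{\rm top}/A_{\rm bot}|$ is bounded above
and below for real $k$, also as $k\downarrow k_0$, and the two factors vanish
to the same order.

Let $2\nu$ be the number of zeros of $A$ in $[k_0,k_0+2\pi)$, counted with
multiplicity, and let $2\nu_0$ of them lie at $k_0$. By Rouch\'e's theorem
and Eq.~(\ref{away}), each of the others has a zero of $P_N$ exponentially
close to it. In the variable $u=N\kappa/\ell^2$, expression (\ref{near})
times $N^{2\nu_0}$ converges locally uniformly to a nonzero multiple of
$u^{2\nu_0}(1+e^{-2u})$. If $\kappa$ is small, ${\rm Im}\,u$ is bounded, and
$|{\rm Re}\,u|$ is large, one term in (\ref{near}) dominates and there is no
zero. This accounts for all zeros with ${\rm Im}\,k=O(1/N)$, so
\begin{equation}\label{levels}
(W\varepsilon_1,W\varepsilon_2,\dots)\to
\Big(\underbrace{0,\dots,0}_{\nu},\frac\pi2,\frac{3\pi}2,\dots\Big).
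\end{equation}
By Eqs.~(\ref{xibound}) and (\ref{gap}), $\nu\ge2$ is impossible. If $\nu=1$,
then ${\cal A}=2$. If $\nu=0$, then ${\cal A}=\frac12$ for $Q_0>0$ and
${\cal A}=1$ for $Q_0<0$. It remains to find $\nu$ and the sign of $Q_0$.

Suppose first that $p+q$ is odd, so $k_0=\pi$. Expand the logarithm in
Eq.~(\ref{jensen}) in powers of the cosines, i.e., in lattice walks. Only
walks whose displacement is a multiple of $(q,-p)$ survive the integration.
This gives $\ln|\lambda|={\rm const}-\sum_{j\ge1}C_j\cos j\kappa$ with
$C_j>0$, so $|\lambda(0)|>|\lambda(\pi)|$, momenta being read modulo $2\pi$.
But $|Q_0|\le Q_\pi$ by Eq.~(\ref{Q}), so
$P_N(0)\le P_N(\pi)=O(|\lambda(\pi)|^N)$. This forces $A(0)=0$. Hence $\nu=1$
and ${\cal A}=2$.

Now let $p,q$ be odd, so $k_0=0$. Since $\nu\le1$ and $P_N$ is even, $A$ can
vanish on the real axis only at $0$ or $\pi$. By Eq.~(\ref{Q}) the question
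is then decided by the ring of one period. This is a one-dimensional
ferromagnetic chain $\sigma_0,\dots,\sigma_{N-1}$, with couplings $K$ at
distances $p$ and $q$. Its lower end carries the weight $e^{hG}$, where
\begin{equation}
G=\sum_{n=0}^{q-1}(-1)^n\sigma_n+\sum_{n=0}^{p-1}(-1)^n\sigma_n .
\end{equation}

Consider the transfer matrix of the chain, acting on $q$ consecutive spins.
Its even and odd sectors under spin reversal consist of the states with an
even number of walls at $k=\pi$ and $k=0$, respectively. If all wall numbers
are admitted, the eigenvalues have moduli
$|\lambda|^{1/2}\prod_{j\in S}|\omega_j|^{-1}$, where $S$ is any subset of
the $q$ growing roots, and the wall parity alternates with $|S|$ \cite{Kauf}.

States with an odd number of walls describe a chain with some bonds reversed.
By the high-temperature expansion their eigenvalues cannot exceed the Perron
eigenvalue $\Lambda$ of the ferromagnet. Thus $\Lambda^2=|\lambda(\pi)|$.
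Since $Q_\pi\ge c\Lambda^N$, we have $A(\pi)\ne0$. At $k=0$ one growing root
has unit modulus, so the largest modulus occurs once for each wall parity.
The odd sector therefore has a single dominant eigenvalue $\mu$, with
$\mu^2=|\lambda(0)|$.

Let $F,F'$ be odd functions of the first $q$ spins, and let a tilde denote
reflection to the other end of the chain. With $Z^0_N$ the zero-field
partition function,
\begin{equation}
Z_N^0\,\langle F\tilde F'\rangle_0=\mu^N[\gamma(F)\gamma(F')+o(1)],
\end{equation}
where $\gamma$ is a nonzero linear functional. The limiting form has rank one
because $\mu$ is simple, and it is symmetric by reflection. Since products of
spins have nonnegative zero-field averages, $\mu>0$ and $\gamma$ is real. The
field on the upper end couples to $(-1)^{N-1}\tilde G$. Consequently
$Q_0=2(-1)^{N-1}\mu^N[g^2+o(1)]$, where
\begin{equation}\label{g}
g(h)=\gamma(\sinh hG).
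\end{equation}
By Eq.~(\ref{near}), $A(0)\ne0$ if and only if $g\ne0$. In that case $\nu=0$,
and $Q_0$ is positive for large odd $N$ and negative for large even $N$. Thus
$g$ plays the part of the effective ordering field.

To show that $g\ne0$ we compare the chain with and without its outermost
spin. Odd increasing functions span all odd functions, so there is an odd
increasing $F$ with $\gamma(F)\ne0$. For the chain on the sites
$i,\dots,N-1$, with the field $h$ on its lower end only, define
\begin{equation}
I_i=\lim_{N\to\infty}(\Lambda/\mu)^N\langle\tilde F\rangle^{(i)},
\qquad i=0,1 .
\end{equation}
Then $I_0$ is a nonzero multiple of $g$. A shift by one site reverses the
fields acting on the $\sigma_n$, so $I_1=-(\Lambda/\mu)I_0$. Hence $g=0$
would imply $I_0=I_1=0$.

Summing over $\sigma_0$ shows that the weights of the two chains differ by
the factor
\begin{equation}
\Gamma=2e^{h(\sigma_p+\sigma_q)}\cosh[2h+K(\sigma_p+\sigma_q)].
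\end{equation}
For $h>0$ this is an increasing function provided that
\begin{equation}
e^{-2K}+e^{2K-4h}\le2\cosh2h .
\end{equation}
With $e^{2K}=1+\sqrt2$ this holds at $h=0.1$, and therefore for all
$h\ge0.1$. Let $\varphi$ be the limit of $(\Lambda/\mu)^N$ times the average
of $\tilde F$ conditioned on $\sigma_1,\dots,\sigma_q$. It is a nonzero
multiple of the ratio of the eigenvectors belonging to $\mu$ and $\Lambda$,
hence nonconstant, and it is increasing by (a). Again by (a),
\begin{equation}
I_0-I_1=\langle\Gamma;\varphi\rangle^{(1)}/\langle\Gamma\rangle^{(1)}>0 .
\end{equation}
Thus $g\ne0$ for $h\ge0.1$. Finally, $g/\cosh^{p+q}h$ is an odd polynomial in
$\tanh h$ of degree less than $p+q$. This bounds the number of zeros and
completes the proof of (I).

We turn to irrational slopes and statement (II). The idea is that a
translation almost parallel to the edge exchanges the sublattices while
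changing only a few sites. Let $p,q$ now be any coprime integers with $p+q$
odd and $0<\delta=|q\alpha-p|\le1$. Choose $v=\pm(q,-p)$ with $t(v)=\delta$.
A prime will denote averages in the translated half plane $t\ge\delta$, so
that
\begin{equation}\label{shift}
\langle\sigma_x\rangle'=-\langle\sigma_{x-v}\rangle .
\end{equation}

Let $x/L$ be near the support of $f$. Let $y$ be within a bounded distance of
the edge, and let the superscript $+$ refer to freezing all spins farther
than $RL$ from the origin, with $R$ large. Then
\begin{equation}\label{arms}
\langle\sigma_x\sigma_y\rangle_0\le CL^{-5/8},\qquad
\langle\sigma_x\rangle_0^+\le CL^{-1/8}R^{-c}.
\end{equation}
Both bounds follow by multiplying random-cluster connection probabilities in
disjoint regions with wired outer boundaries. The cluster of $x$ reaches
distance $cL$ with probability $O(L^{-1/8})$ \cite{CHI}. By (c), a cluster
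extends from radius $CL$ to $RL$ with probability $O(R^{-c})$. For a site on
the free arc of a domain with one free and one wired arc, the probability of
connection to the wired arc is at most the square root of the harmonic
measure of that arc (Sec.~3.1 of Ref.~\cite{DHN}). For a half disk of radius
$cL$ about $y$ this harmonic measure is $O(1/L)$, by the gambler's ruin
estimate, which supplies the factor $L^{-1/2}$.

By Eqs.~(\ref{dss}) and (\ref{arms}) the Gibbs state is unique. Freezing the
spins beyond $RL$ changes $\langle\sigma_x\rangle$ and
$\langle\sigma_x\rangle'$ by at most $CL^{-1/8}R^{-c}$. Inside this radius
the two half planes differ by the sites $y$ with $0\le t(y)<\delta$. Each
lattice line parallel to $v$ contains just one such site. The integer label
of the line is $py_1+qy_2=q\,t(y)+(p-q\alpha)y_1$, which has modulus at most
$\delta(q+RL)$. For $q\le L$ there are therefore at most $4\delta RL+1$ such
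sites.

Now switch on the bonds of these sites continuously, and interpolate the
adjacent fields. The system stays ferromagnetic. By (a), (b), and the
monotonicity of zero-field correlations in the couplings, each site changes
$\langle\sigma_x\rangle$ by at most $CL^{-5/8}$. With Eq.~(\ref{shift}),
\begin{equation}
|\langle\sigma_x+\sigma_{x-v}\rangle|\le
CL^{-1/8}\big[R^{-c}+(\delta RL+1)L^{-1/2}\big].
\end{equation}
We sum this against $f$, using its Lipschitz property and the bound
$|\langle\sigma_x\rangle|\le CL^{-1/8}$, which follows from (a) by freezing
the spins at distance $cL$. For $q\le cL$ the result is
\begin{equation}\label{key}
|\langle\Phi_L\rangle|\le
C\big[q/L+R^{-c}+R\,\delta L^{1/2}+L^{-1/2}\big].
\end{equation}

Fix a small $\eta>0$. Let $p_j/q_j$ be the continued-fraction convergent of
$\alpha$ with $q_j\le\eta L<q_{j+1}$, so that
$\delta_j<1/q_{j+1}<1/(\eta L)$. If $p_j+q_j$ is odd, we use this convergent
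in Eq.~(\ref{key}). Otherwise both numbers are odd, and (\ref{dio}) gives
$q_j^2\delta_j\to\infty$, hence $q_j^2/L\to\infty$. We then use the preceding
convergent. It has $\delta_{j-1}<1/q_j$, and $p_{j-1}+q_{j-1}$ is odd because
$p_jq_{j-1}-p_{j-1}q_j=\pm1$. In both cases $\delta L^{1/2}\to0$. Letting
$L\to\infty$ and then $R\to\infty$ and $\eta\to0$ gives
$\langle\Phi_L\rangle\to0$. The bound on $\langle\Phi_L^2\rangle$ now follows
from Eq.~(\ref{dss}), and (II) is proved.

Equation (\ref{key}) also applies to a rational slope $p_0/q_0$ with
$p_0,q_0$ odd. Taking for $v$ a short vector between adjacent layers gives
$\delta=1/q_0$. Thus the normal profile is absent for $q_0\ll L\ll q_0^2$.
This suggests a heuristic reading of (\ref{dio}) in the spirit of Luck's
criterion \cite{Luck}. An edge with slope close to $p_0/q_0$ consists of
terraces of alternating sign and length $|q_0\alpha-p_0|^{-1}$, which can
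order only if they are longer than $q_0^2$.

For (III) we need a definition of $\xi$ in an aperiodic strip. Take $w\ge2$,
and let $y_r$ be the lowest site of column $r$. Let $u_r$ be the average of
$-\ln\langle\sigma_{y_0};\sigma_{y_r}\rangle$ over a vertical offset of the
strip, uniform in $[0,1)$. By Eq.~(\ref{super}) $u_r$ is subadditive, and we
set
\begin{equation}\label{xidef}
\sqrt{1+\alpha^2}\;\xi^{-1}=\lim_{r\to\infty}u_r/r=\inf_ru_r/r .
\end{equation}
For $\alpha=p/q$ and $w=N/q$ every offset gives a strip of $N$ layers, and by
(a) this is the transfer-matrix correlation length.

At such a point $\xi$ is continuous in $\alpha$ for fixed $w$. To see this,
note that the columns form a Markov chain with uniformly positive transition
probabilities. The law of $r$ consecutive columns therefore depends
exponentially weakly on the distant shape of the strip. As $\alpha\to p/q$,
any fixed stretch of the strip coincides with that of the rational strip,
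except for offsets of vanishing measure. Hence $u_r$ is continuous, and
$\xi^{-1}$ is upper semicontinuous by Eq.~(\ref{xidef}).

For the converse let $D_r\le1$ be the largest total-variation distance
between the laws of column $r$ conditioned on two configurations of column 0.
This quantity is submultiplicative along the strip, and
$\langle\sigma_{y_0};\sigma_{y_r}\rangle\le2D_r$. The offset average of
$-r^{-1}\ln D_r$ is thus a lower bound on (\ref{xidef}). It is lower
semicontinuous at $p/q$ by the same argument. For the rational strip it
becomes sharp as $r\to\infty$, since $D_r$ decays with the transfer-matrix
gap. This proves continuity.

Now fix one of the three values ${\cal A}$ and an integer $j$. Consider the
slopes for which $|\pi\xi/W-{\cal A}|<1/j$ for some $W>j$. By (I) and
continuity, this set contains a neighborhood of every rational number of the
appropriate parity class. Both classes are dense, so it contains a dense open
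set. Intersecting over ${\cal A}$ and $j$ and applying Baire's theorem proves
(III).

Finally we consider nonzero bulk fields. Statements (I)--(III) carry over to
a decorated antiferromagnet with any $H\ne0$ and no surface field. The method
is the familiar one of arranging for the effective field to cancel
\cite{Fisher}. Replace each bond of the strip or half plane by a chain of
three antiferromagnetic bonds $K_1,K_2,K_1$, and let $H$ act on all spins.
The new lattice is bipartite, with equivalent sublattices in the bulk.
Summing over the two inner spins gives a weight proportional to
\begin{equation}
\cosh[2H-K_1(s+s')]+e^{2K_2}\cosh[K_1(s-s')],
\end{equation}
which is a multiple of $\exp[-Kss'-\Delta(s+s')]$. One finds $\Delta=H/4$ for
\begin{equation}
e^{2K_2}=\frac{e^{2K_1}\sinh\frac32H-e^{-2K_1}\sinh\frac52H}
{2\sinh\frac12H}.
\end{equation}
The right side increases from $-\cosh2H$ to infinity with $K_1$. Where it
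equals 1 we have $K=0$, and $K\to\infty$ as $K_1\to\infty$. Hence $K=K_c$ for
some $K_1,K_2>0$. The remaining spins feel the field
$H-\zeta_x\Delta=(4-\zeta_x)H/4$. They are described exactly by the model
treated above, with $h=H/4$.

For the undecorated model (\ref{Ham}) with $H\ne0$ there is a direct
comparison with a frozen surface. Suppose that each site has $\zeta/2$
neighbors in each adjacent layer, as for the (10) surface in $d=2$ and the
bcc (100) surface. Let $m_n$ be the average of $\sigma=(-1)^ns$ in layer
$n\ge0$. Let $m_n^+$ be the same profile with layer 0 frozen to $+1$, which
is the defining example of the normal class. In both cases take $\sigma=+1$
at infinity.

(IV) {\it For any $K>0$, the inequality}
\begin{equation}\label{region}
e^{2h}\ge\frac{\cosh(\zeta K-H)}{\cosh[(\zeta-2)K-H]}
\end{equation}
{\it implies $m^+_{n+2}\le m_n\le m_n^+$ for all $n$.}

The upper bound is immediate from (a). For the lower bound add two layers,
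freeze layer $-2$ to $+1$, and sum over layer $-1$. The profile of this
system is $m^+_{n+2}$. The weight of the actual system relative to it is a
product over the sites of layer $-1$ of the factors
\begin{equation}
e^{h\Sigma}/\cosh(\tfrac12\zeta K-H+K\Sigma),
\end{equation}
where $\Sigma$ is the sum of the $\zeta/2$ neighboring spins in layer 0.
Since $\ln\cosh$ is convex, each factor is increasing in $\Sigma$ if it does
not decrease in the last step, from $\zeta/2-2$ to $\zeta/2$. This is
condition (\ref{region}), and (a) gives the lower bound.

The order parameter $\frac12(m_n+m_{n+1})$ thus agrees with the normal
profile to within a shift of two layers, at the critical point and away from
it. No assumption about bulk exponents is needed. Without a surface field,
condition (\ref{region}) reads $H\ge(\zeta-1)K$. This includes the example
$H=4$ studied numerically in Ref.~\cite{DLBD}, for which $K_c\approx1.2$
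\cite{line}. Reversing $H$, $h$, and all spins gives a second region with the
opposite order.

To summarize, the symmetry rule gives the exact amplitudes for rational
edges, with at most finitely many exceptional weak fields per slope. Almost
every edge, however, breaks the symmetry without developing the normal
profile, and a dense set of edges has no limiting amplitude at all. Several
points remain open. We have not excluded zeros of $g$ in $0<|h|<0.1$.
Statement (II) leaves only the ordinary class among the standard surface
classes, but we have not proved a matching lower bound on the correlations.
For the undecorated model with $H\ne0$, and in $d=3$, only (IV) has been
established.

\end{document}
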